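\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\C}{\mathbb{C}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\bb}{\mathsf{b}}

\begin{document}

\title[Balanced metrics and generalized Fock spaces]{Rigidity of generalized Fock spaces and regularity of balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the Gaussian spaces are the only generalized Fock spaces whose normalized reproducing kernels resolve the identity with respect to the volume of the Bergman metric. In geometric terms, a balanced K\"ahler metric on $\C$ that is uniformly equivalent to the Euclidean metric has constant coefficients. This follows from an interior H\"older estimate for almost balanced metrics that is uniform in the quantization parameter. The same estimate gives an essential norm version of the rigidity theorem. It also shows that uniformly equivalent balanced metrics on a projective manifold subconverge to a metric of constant scalar curvature.
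\end{abstract}

\maketitle

\section{Introduction}

Let $dv$ be Lebesgue measure on $\C$ divided by $\pi^n$. For a real function $\psi$, let $F^2_\psi$ be the space of entire functions in $L^2(\C,e^{-\psi}dv)$. Write $K=K_\psi$ for its reproducing kernel and $k_z=K(\cdot,z)/\sqrt{K(z,z)}$. When $\psi(z)=|z|^2$ this is the classical Fock space, and much of its operator theory rests on the resolution of the identity
\begin{equation*} \int_{\C}k_z\otimes k_z\,dv(z)=\Id. \end{equation*}

Let $\ddb\psi$ denote the matrix $(\partial_j\bar\partial_k\psi)$. We call $F^2_\psi$ a \emph{generalized Fock space} if $\psi\in C^2(\C)$ and
\begin{equation}\label{Cond} A^{-1}\le \ddb\psi\le A \end{equation}
on $\C$ for some $A\ge1$. J. Isralowitz \cite{I} developed a theory of compactness and essential norms on these spaces, and asked when they carry the weighted translations available in the classical case. We study a related rigidity question, about a form of homogeneity that involves no symmetry at all. Let $g=\ddb\log K(z,z)$ be the Bergman metric of $F^2_\psi$ and put
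\begin{equation}\label{SDef} S=\int_{\C}k_z\otimes k_z\,\det g(z)\,dv(z). \end{equation}
Berezin's quantization \cite{Be} requires $S$ to be a multiple of the identity. For which spaces is this true?

The question can be phrased in terms of the metric alone. Given a K\"ahler metric $g=\ddb\phi$ on $\C$, set
\begin{equation*} \psi_g=\phi-\log\det g,\qquad \varepsilon_g(z)=e^{-\phi(z)}K_{\psi_g}(z,z). \end{equation*}
The function $\varepsilon_g$, due to J. Rawnsley \cite{Ra}, does not depend on the choice of $\phi$, and $g$ is called \emph{balanced} if $\varepsilon_g$ is constant. If $g$ is the Bergman metric of $F^2_\psi$ and $\phi=\log K(z,z)$, then $\langle Sf,f\rangle=\int|f|^2e^{-\psi_g}\,dv$. Hence
\begin{equation}\label{EpsBer} \varepsilon_g(z)=\langle S^{-1}k_z,k_z\rangle \end{equation}
is the Berezin transform of $S^{-1}$, and $g$ is balanced exactly when $S$ is scalar.

Let us recall some history. Suppose that $\mathcal L$ is an ample line bundle over a compact complex manifold $X$. The curvature form $\omega_k>0$ of a Hermitian metric on $\mathcal L$ is \emph{balanced at level $k$} if $\sum|s_i|^2$ is constant, where $\{s_i\}$ is a basis of $H^0(X,\mathcal L^k)$ that is orthonormal with respect to $\omega_k^n/n!$. The basic result is due to S. Donaldson \cite{Do}.

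\begin{theorem}\label{DonThm} If $\omega_k$ is balanced at level $k$ and $\omega_k$ converges in $C^\infty$ to a K\"ahler metric, then the limit has constant scalar curvature. Conversely, if $(X,\mathcal L)$ has discrete automorphism group modulo scalars, then every constant scalar curvature K\"ahler metric in $c_1(\mathcal L)$ is such a limit. \end{theorem}

On compact manifolds, uniqueness of balanced metrics comes from finite dimensional convexity. The noncompact problem was taken up by C. Arezzo and A. Loi \cite{AL} and by M. Engli\v{s} \cite{En}, and much less is known about it (see \cite{BEY}). The uniqueness results in the literature that are closest to ours assume rotational symmetry. J. Miles and J. Williamson \cite{MW} and F. Cuccu and A. Loi \cite{CL} treat the variant on $\mathbb C$ and $\C$ in which the factor $\det g$ is omitted, and A. Greco and A. Loi \cite{GL} treat radial metrics on the disc.

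The next two theorems are our main results.

\begin{theorem}\label{Rigid} Let $\phi\in C^2(\C)$ satisfy \eqref{Cond}. If $g=\ddb\phi$ is balanced, then $g$ is constant and $\varepsilon_g=1$. Consequently, the operator $S$ of a generalized Fock space is scalar if and only if
\begin{equation*} K(z,w)=\exp\Big(q(z)+\overline{q(w)}+\sum_{j,k}\gamma_{j\bar k}z_j\bar w_k\Big) \end{equation*}
for an entire function $q$ and a positive definite matrix $\gamma$. \end{theorem}

\begin{theorem}\label{Interior} Let $A,T\ge1$ and $0<\alpha<1$. Let $g$ be a smooth K\"ahler metric with $A^{-1}\le g\le A$ and $|\nabla g|\le A$ on $\C$, and suppose that
\begin{equation}\label{Almost} \|\log\varepsilon_g\|_{C^4(B(0,T))}\le AT^{-2}. \end{equation}
Then there is $C=C(n,A,\alpha)$ such that, for $z,w\in B(0,T/2)$,
\begin{equation*} |g(z)-g(w)|\le C\Big(\frac{|z-w|}{T}\Big)^{\alpha}\qquad\text{and}\qquad|\nabla g(z)|\le CT^{-\alpha}. \end{equation*} \end{theorem}

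Theorem \ref{Rigid} is a quantized version of the Liouville theorem of D. Riebesehl and F. Schulz \cite{RS} for the complex Monge--Amp\`ere equation, and Theorem \ref{Interior} plays the part of the Evans--Krylov estimate. Note that if $kg$ were balanced for infinitely many integers $k$, then the asymptotic expansion of the Bergman kernel would give a differential equation for $g$. We assume only that $g$ itself is balanced. This is a nonlocal equation with no small parameter, and a priori $g$ may oscillate on the length scale of its own kernel.

We give two applications of Theorem \ref{Interior}. The first says that Theorem \ref{Rigid} is stable modulo compact operators. Here $\|\cdot\|_e$ is the essential norm.

\begin{theorem}\label{EssThm} Let $\psi$ satisfy \eqref{Cond} and let $g$ be the Bergman metric of $F^2_\psi$. For $0<\delta<\frac12$ there is $C=C(n,A,\delta)$ such that
\begin{equation*} \limsup_{|z|\to\infty}|\nabla g(z)|\le C\|S-\Id\|_e^{\delta}. \end{equation*}
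Moreover, $S-\Id$ is compact if and only if $\nabla g$ vanishes at infinity. \end{theorem}

The second removes every hypothesis on derivatives from the first half of Theorem \ref{DonThm}.

\begin{theorem}\label{CompactThm} Let $\omega$ be a K\"ahler form on $X$. Suppose that, for infinitely many $k$, there are metrics $\omega_k\in c_1(\mathcal L)$ that are balanced at level $k$ and satisfy $A^{-1}\omega\le\omega_k\le A\omega$. Then the forms $\omega_k$ are bounded in $C^\alpha$ for every $\alpha<1$. Each of their limit points as $k\to\infty$ is a smooth K\"ahler metric of constant scalar curvature. \end{theorem}

The proofs rest on two facts about the second moment
\begin{equation*} a(z)=\int_{\C}|w-z|^2|K_{\psi_g}(z,w)|^2e^{-\psi_g(z)-\psi_g(w)}\,dv(w). \end{equation*}
First, if $\varepsilon_g=1$, then $a-\det g\,\tr g^{-1}\ge c|\nabla g|^2$ pointwise. Second, for arbitrary $g$, the integral of $a-\det g\,\tr g^{-1}$ is unchanged by compactly supported changes of the potential. Together these yield a Caccioppoli inequality for $g$, which excludes oscillation at the scale of the kernel.

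Section \ref{Prelim} establishes these two facts. Section \ref{Compare} shows how to average the nonlinear terms over large balls. Theorems \ref{Rigid} and \ref{Interior} are proved in Section \ref{MainSec}, Theorem \ref{EssThm} in Section \ref{EssSec}, and Theorem \ref{CompactThm} in Section \ref{CompactSec}. Section \ref{Open} lists some open problems. The gluing in Section \ref{Compare} is modeled on De Giorgi's slicing argument and on the partial regularity theory of L. C. Evans \cite{Ev}. The absorption and scaling arguments in Section \ref{MainSec} follow L. Simon \cite{Si}.

We write $f_1\lesssim f_2$ if $f_1\le Cf_2$, and $f_1\approx f_2$ if this holds in both directions. Constants $C,c>0$ may change from line to line, and depend only on $n$ and on the bounds in the hypotheses unless a subscript says otherwise.

Finally, note that Theorem \ref{Rigid} needs some hypothesis like \eqref{Cond}, because being balanced is invariant under automorphisms of $\C$. For example, $|z_1|^2+|z_2+z_1^2|^2$ is the potential of a balanced metric with nonconstant coefficients. We make no claim about metrics that violate \eqref{Cond}.

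\section{Preliminary results}\label{Prelim}

Put $B_R=B(0,R)$. All integrals and convolutions are taken with respect to $dv$. A \emph{Levi form} is a matrix function $h=\ddb u$, where the \emph{potential} $u$ is real and smooth on $\C$. Let $\M_A$ be the convex set of Levi forms $g$ with $A^{-1}\le g\le A$ and $\nabla g$ bounded. The letter $\gamma$ denotes a constant positive matrix. We write $\gamma(x)=\sum\gamma_{j\bar k}x_j\bar x_k$ and
\begin{equation*} \Delta_\gamma u=\tr(\gamma^{-1}\ddb u)=\dive(\mathsf A_\gamma\nabla u), \end{equation*}
where $\mathsf A_\gamma$ is a real symmetric matrix. The Euclidean Laplacian is $\Delta=4\tr\ddb$. The cofactor matrix of a Levi form is divergence free, so $\det g\,\Delta_gu=\dive(\det g\,\mathsf A_g\nabla u)$ for $g\in\M_A$.

Fix a smooth radial probability density $\sigma$ supported in $B_1$, and let $\sigma_r=r^{-2n}\sigma(\cdot/r)$. By Newton's theorem there is $\Gamma_r$ supported in $B_r$ such that
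\begin{equation}\label{Green} u=\sigma_r*u-\Gamma_r*\Delta u,\qquad \|\Gamma_r\|_{L^1}\lesssim r^2,\qquad\|\nabla\Gamma_r\|_{L^1}\lesssim r. \end{equation}
We will often use the maximal functions $[f]_m(z)=\sup_w|f(w)|(1+|w-z|)^{-m}$. They satisfy
\begin{equation}\label{MaxProp}\begin{gathered}{} [f]_m(w)\le(1+|w-z|)^m[f]_m(z),\qquad [\kappa*f]_m\le|\kappa|*[f]_m,\\ [g-g(z)]_{m+1}(z)\le[\nabla g]_m(z). \end{gathered}\end{equation}

\begin{lemma}\label{Potential} A Levi form with $|h(z)|\le(1+|z|)^m$ has a potential with $|u(z)|\le C_m(1+|z|)^{m+n+4}$. \end{lemma}

\begin{proof} The radial homotopy formula gives a real $1$-form $\theta$ with $d\theta=i\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$ and $|\theta|\lesssim(1+|z|)^{m+1}$. Its $(0,1)$ part is $\bar\partial$-closed. By \cite[Theorem 4.4.2]{Ho} we can solve $\bar\partial f=\theta^{0,1}$ with $\int|f|^2(1+|z|^2)^{-m-n-4}\le C_m$. Since $|f(z)|\lesssim\|f\|_{L^2(B(z,1))}+\sup_{B(z,1)}|\bar\partial f|$, the function $u=2\operatorname{Im}f$ works. \end{proof}

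From now on a \emph{weight} is a function $\psi=\phi+b$, where $\phi$ is smooth and satisfies \eqref{Cond} and $b$ is bounded and Borel. By \eqref{Green}, every $C^2$ function satisfying \eqref{Cond} is a weight. Given a weight, put
\begin{equation*} P(z,w)=K(z,w)e^{-\frac{\psi(z)+\psi(w)}2},\qquad\rho(z)=P(z,z),\qquad a(z)=\int|w-z|^2|P(z,w)|^2\,dv(w). \end{equation*}
Adding a pluriharmonic function to $\psi$ multiplies $P(z,w)$ by a factor of the form $e^{i\theta(z)-i\theta(w)}$. By Lemma \ref{Potential} we may therefore assume that $|\psi|\lesssim1$ on any given ball of fixed radius. This gives the submean inequality
\begin{equation}\label{Submean} |f(z)|^2e^{-\psi(z)}\lesssim\int_{B(z,1)}|f|^2e^{-\psi} \end{equation}
for $f$ holomorphic on $B(z,1)$. We also have $\rho\approx1$ (see \cite{SV} or \cite[Theorem 2.1]{I}; the term $b$ only affects the constants). Cauchy's estimates then provide $r_0>0$ with
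\begin{equation}\label{Near} |P(z,w)|\approx1\qquad\text{for }|z-w|\le2r_0. \end{equation}

Part a) of the next lemma is essentially due to H. Delin \cite{De}. We include the proof, which follows \cite{BC,De}, because we will reuse it on $X$.

\begin{lemma}\label{Local} \emph{a)} For every weight, $|P(z,w)|\lesssim e^{-c|z-w|}$.

\emph{b)} If two weights $\psi_0,\psi_1$ agree on $B(z,R)$, then $|P_0(z,w)-P_1(z,w)|\lesssim e^{-cR}$ for all $w$. \end{lemma}

\begin{proof} Let $R\ge2$. Let $\chi\in C_c^\infty(\C)$ satisfy $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\chi=1$ on $B(z,R)$, and let $f$ be holomorphic near $\supp\chi$. We claim that
\begin{equation}\label{Reproduce} \Big|f(z)-\int\chi fK(z,\cdot)e^{-\psi}\Big|e^{-\psi(z)/2}\lesssim e^{-cR}\Big(\int_{\supp\chi}|f|^2e^{-\psi}\Big)^{1/2}. \end{equation}
Let $y$ be the component of $\chi f$ orthogonal to $F^2_\psi$. Choose a smooth $\ell$ that equals $0$ on $B(z,1)$ and $-cR$ off $B(z,R)$, with $|\nabla\ell|+|\nabla^2\ell|\le Cc$. Then $e^{2\ell}y$ is orthogonal to $F^2_{\psi+2\ell}$. For small $c$, H\"ormander's estimate for the weight $\psi+2\ell$ gives
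\begin{equation*} \|e^\ell y\|\lesssim\|e^\ell f\bar\partial\chi\|+c\|e^\ell y\|, \end{equation*}
with norms in $L^2(e^{-\psi})$. We absorb the last term and apply \eqref{Submean} to $y$ to get \eqref{Reproduce}.

Taking $f=K(\cdot,z)$ yields $\int(1-\chi)|P(\cdot,z)|^2\lesssim e^{-cR}$, and a) follows from \eqref{Submean}. In b) we may assume that $R\ge8$ and, by a), that $|w-z|\le R/4$. Take $\chi$ supported in $B(z,R)$ and equal to $1$ on $B(z,R/2)$. Apply \eqref{Reproduce} for $\psi_1$ to $K_0(\cdot,w)$ at $z$, and for $\psi_0$ to $K_1(\cdot,z)$ at $w$. This shows that both $P_0(z,w)$ and $P_1(z,w)$ are within $Ce^{-cR}$ of $\int\chi P_1(z,\cdot)P_0(\cdot,w)$. \end{proof}

\begin{lemma}\label{Variation} Let $\psi_t$ be weights with uniform constants that depend smoothly on $t$. Assume that each $t$-derivative of $\psi_t$ is bounded by a polynomial in $|z|$, locally uniformly in $t$. Then $P$ is smooth in $t$, and
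\begin{equation}\label{VarForm} \dot P(z,w)=\int P(z,x)\dot\psi(x)P(x,w)\,dv(x)-\tfrac12\big(\dot\psi(z)+\dot\psi(w)\big)P(z,w). \end{equation}
In particular,
\begin{equation}\label{VarRho} \dot\rho(z)=\int\big(\dot\psi(w)-\dot\psi(z)\big)|P(z,w)|^2\,dv(w). \end{equation} \end{lemma}

\begin{proof} Fix $t,z,w$. For small $s$, let $R=\log^2|s|$ and $b=(\psi_{t+s}-\psi_t)1_{B_R}$, so that $\|b\|_\infty^2=o(s)$. By Lemma \ref{Local} b), replacing $\psi_{t+s}$ by $\psi_t+b$ changes $P(z,w)$ by $o(s)$. In terms of Toeplitz operators on $F^2_{\psi_t}$, the reproducing kernel for $\psi_t+b$ is $T_{e^{-b}}^{-1}K(\cdot,w)$, and $T_{e^{-b}}^{-1}=\Id+T_b+O(\|b\|_\infty^2)$. Together with Lemma \ref{Local} a), this gives \eqref{VarForm}. The same exponential decay lets us differentiate \eqref{VarForm} repeatedly under the integral sign, also when there are several parameters. \end{proof}

Since $|w|^2-|w-z|^2$ is pluriharmonic in $w$, formula \eqref{VarRho} shows that
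\begin{equation}\label{aDeriv} a_\psi=\frac{d}{ds}\Big|_{s=0}\rho_{\psi+s|\cdot|^2}. \end{equation}
For $g\in\M_A$, we compute $\rho$ and $a$ from the weight $\psi_g$ and define two functions on $\C$ by
\begin{equation*} \E[g]=\rho-\det g=(\varepsilon_g-1)\det g,\qquad \D[g]=a-\det g\,\tr g^{-1}. \end{equation*}
They do not depend on the potential, and they commute with translations. Primes will denote derivatives with respect to $g$ in the direction of bounded Levi forms.

\begin{proposition}\label{Functionals} Let $F$ be $\E$ or $\D$, and let $g\in\M_A$.

\emph{a)} For every $m$ we have $|F'[g]h|\le C_m[h]_m$ and $|F''[g](h_1,h_2)|\le C_m[h_1]_m[h_2]_m$ pointwise.

\emph{b)} If $u\in C_c^\infty(\C)$ and $g+\ddb u\in\M_A$, then $\int(F[g+\ddb u]-F[g])=0$.

\emph{c)} We have $F[\gamma]=0$. If $\mu_\gamma(x)=\int_0^1t^{1-n}\det\gamma\,e^{-\gamma(x)/t}\,dt$, then
\begin{equation*} \E'[\gamma]h=-\det\gamma\;\Delta_\gamma\big(\mu_\gamma*\tr(\gamma^{-1}h)\big),\qquad \D'[\gamma]h=(\tr\gamma^{-1}-\Delta_{\gamma^2})\,\E'[\gamma]h. \end{equation*} \end{proposition}

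\begin{proof} a) It suffices to work at the origin. Choose the potentials by Lemma \ref{Potential}. The derivative of $\psi_g$ in the direction $h=\ddb u$ is $u-\tr(g^{-1}h)$, and the second derivative is $\tr(g^{-1}h_1g^{-1}h_2)$. These are bounded by a fixed polynomial times $[h]_m(0)$ and $[h_1]_m(0)[h_2]_m(0)$, respectively. Now apply \eqref{VarForm} once or twice and use Lemma \ref{Local} a).

b) Let $\psi$ be a weight and let $b$ be bounded with compact support. The integrand in \eqref{VarRho} is antisymmetric in $z$ and $w$, so $\int(\rho_{\psi+b}-\rho_\psi)=0$. Apply this to $\psi+s|\cdot|^2$ and differentiate at $s=0$, which Lemma \ref{Local} permits. By \eqref{aDeriv} we get $\int(a_{\psi+b}-a_\psi)=0$. Similarly, $\int(\det(g+s+\ddb u)-\det(g+s))=0$, because cofactor matrices are divergence free. The $s$-derivative of $\det(g+s)$ at $0$ is $\det g\,\tr g^{-1}$, and b) follows.

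c) For $g=\gamma$ we have $|P(z,w)|^2=(\det\gamma)^2e^{-\gamma(z-w)}$, which is $\det\gamma$ times the kernel of $e^{\Delta_\gamma}$. This gives $F[\gamma]=0$. Let $u$ be a potential of $h$ with polynomial growth, so that $\dot\psi=(1-\Delta_\gamma)u$. By \eqref{VarRho}, $\dot\rho=\det\gamma\,(e^{\Delta_\gamma}-1)\dot\psi$. Subtracting $\det\gamma\,\Delta_\gamma u$ gives
\begin{equation*} \E'[\gamma]h=\det\gamma\,\big(e^{\Delta_\gamma}(1-\Delta_\gamma)-1\big)u=-\det\gamma\int_0^1te^{t\Delta_\gamma}\Delta_\gamma^2u\,dt, \end{equation*}
which is the first formula. Next, $\frac d{ds}\Delta_{\gamma+s}=-\Delta_{\gamma^2}$ at $s=0$. By \eqref{aDeriv},
\begin{equation*} \dot a=\frac d{ds}\Big|_{s=0}\det(\gamma+s)(e^{\Delta_{\gamma+s}}-1)\dot\psi=\det\gamma\,\big(\tr\gamma^{-1}(e^{\Delta_\gamma}-1)-\Delta_{\gamma^2}e^{\Delta_\gamma}\big)(1-\Delta_\gamma)u. \end{equation*}
The derivative of $\det g\,\tr g^{-1}$ is $\det\gamma\,(\tr\gamma^{-1}\,\Delta_\gamma-\Delta_{\gamma^2})u$. Subtracting it gives the second formula. \end{proof}

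Part b) of our last preliminary result is a version of the Cram\'er--Rao inequality with Bhattacharyya's second order correction. For sharp results related to part a), see \cite{BDa}.

\begin{proposition}\label{CR} Let $\psi$ be a weight and let $\hat g=\ddb\log K(z,z)$.

\emph{a)} We have $c\le\hat g\le C$, and $|\nabla^j\hat g|\le C_j$ for all $j$.

\emph{b)} We have $a\ge\rho\,\tr\hat g^{-1}+c|\nabla\hat g|^2$.

\emph{c)} If $\psi=\psi_g$ with $g\in\M_A$, then $|\nabla^2\hat g|\le C_m[\nabla g]_m$ for every $m$. \end{proposition}

\begin{proof} Fix $z$. For $w,w'\in B(z,r_0)$ put
\begin{equation*} \mathcal K(w,w')=\frac{K(w,w')}{k_z(w)\overline{k_z(w')}}=\frac{P(w,w')P(z,z)}{P(w,z)P(z,w')}. \end{equation*}
This function is holomorphic in $(w,\overline{w'})$ and bounded by \eqref{Near}. It equals $1$ when $w=z$ or $w'=z$. Also $\mathcal K(w,w)\ge1$ and $\hat g=\ddb\log\mathcal K(w,w)$. Cauchy's estimates therefore give the upper bounds in a).

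Given $\xi\in\C$ and a matrix $\zeta$, let $D=\sum\xi_j\partial_j+\sum\zeta_{ij}\partial_i\partial_j$, and consider the functional $\Lambda f=D(f/k_z)(z)$ on $F^2_\psi$. Then
\begin{equation*} \|\Lambda\|^2=D_w\overline{D}_{w'}\mathcal K(z,z)=\sum\hat g_{j\bar l}\,\xi_j\bar\xi_l+2\operatorname{Re}\sum\zeta_{ij}\,\partial_i\hat g_{j\bar l}\,\bar\xi_l+O(|\zeta|^2). \end{equation*}
By Lemma \ref{Local} a), the functions $f_k(w)=(w_k-z_k)k_z(w)$ have bounded norms, and $\sum_k\|f_k\|^2=a(z)/\rho(z)$. Since $\Lambda f_k=\xi_k$, we have
\begin{equation*} \|f_k\|^2\ge2\operatorname{Re}\xi_k-\|\Lambda\|^2. \end{equation*}
Take $\bar\xi$ to be the $k$th column of $\hat g^{-1}$ and $\zeta_{ij}=-c\,\overline{(\partial_i\hat g\,\hat g^{-1})_{jk}}$ with $c$ small. (The case $\zeta=0$ with $\xi$ arbitrary shows first that $\hat g\ge c$.) We obtain
\begin{equation*} \|f_k\|^2\ge(\hat g^{-1})_{kk}+c\sum_{i,j}|(\partial_i\hat g\,\hat g^{-1})_{jk}|^2, \end{equation*}
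and summing over $k$ proves b).

For c), join $g$ to $\gamma=g(z)$ by a segment. As in Proposition \ref{Functionals} a), formula \eqref{VarForm} and \eqref{Near} give
\begin{equation*} \Big|\mathcal K(w,w')-\exp\sum\gamma_{j\bar k}(w_j-z_j)\overline{(w'_k-z_k)}\Big|\le C_m[g-\gamma]_{m+1}(z)\le C_m[\nabla g]_m(z) \end{equation*}
on $B(z,r_0)^2$. Cauchy's estimates complete the proof. \end{proof}

\section{Averaging the nonlinear terms}\label{Compare}

No metric in this section is assumed to be balanced. We fix $N=2n+2$ and write
\begin{equation*} G=[\nabla g]_N,\qquad f^*=[f]_{N+1}. \end{equation*}
By \eqref{MaxProp}, $|g-\gamma|^*\le|g-\gamma|+G$ for every constant $\gamma$.

Let $F$ be $\E$ or $\D$. By Proposition \ref{Functionals} c) we can write
\begin{equation*} F'[\gamma]h=\dive(\bb_\gamma*\nabla h), \end{equation*}
where the tensor valued kernel $\bb_\gamma$ is built from $\mu_\gamma$ and its second derivatives. For $F=\E$ we take $\bb_\gamma*\nabla h=-\det\gamma\,\mathsf A_\gamma\,\mu_\gamma*\nabla\tr(\gamma^{-1}h)$, and we note that $\int\mu_\gamma=\frac12$. The kernel $\bb_\gamma$ is smooth off the origin, with rapidly decreasing derivatives. Both $\bb_\gamma$ and its $\gamma$-derivative are dominated by $C\int_0^1t^{-n}e^{-c|x|^2/t}\,dt$, a function with finite moments of all orders. Define
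\begin{equation*} V[g](z)=(\bb_{g(z)}*\nabla g)(z),\qquad Q[g]=F[g]-\dive V[g]. \end{equation*}

\begin{lemma}\label{QLem} Let $g,g'\in\M_A$.

\emph{a)} We have $|Q[g]|\lesssim(|\nabla g|^*)^2$.

\emph{b)} If $g=g'$ on $B(z,s)$ with $s\ge1$, then for every $m$
\begin{equation*} |Q[g]-Q[g']|(z)\le C_ms^{-m}\big(|\nabla g|^*(z)+|\nabla g'|^*(z)\big)^2. \end{equation*}

\emph{c)} If $g'-g=\ddb u$ with $u\in C_c^\infty(\C)$, then $\int(Q[g']-Q[g])=0$. \end{lemma}

\begin{proof} Let $\gamma=g(z)$, and let $\bb^i$ be the components of $\bb$ in real coordinates $x_i$. By the chain rule,
\begin{equation*} Q[g](z)=\big(F[g]-F'[\gamma](g-\gamma)\big)(z)-\sum_i\Big(\big(\partial_\gamma\bb^i_\gamma\cdot\partial_{x_i}g(z)\big)*\nabla g\Big)(z). \end{equation*}
The sum obeys a) and b) by the decay of the kernel. The first term is $O([g-\gamma]_{N+2}(z)^2)$ by Proposition \ref{Functionals} a), which proves a). For b), let $g_t=(1-t)g'+tg$ and $m'=N+2+m$. The first terms for $g$ and $g'$ differ by
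\begin{equation*} \Big|\int_0^1\big(F'[g_t]-F'[\gamma]\big)(g-g')(z)\,dt\Big|\le C_m\sup_t\,[g_t-\gamma]_{m'}(z)\,[g-g']_{m'}(z), \end{equation*}
and $[g-g']_{m'}(z)\le s^{-m}[g-g']_{N+2}(z)$. Now use \eqref{MaxProp}. Finally, c) follows from Proposition \ref{Functionals} b) and the divergence theorem, since $V[g']-V[g]$ decreases rapidly. \end{proof}

The next lemma is the key step. It improves Lemma \ref{QLem} a) by an arbitrarily small factor after averaging.

\begin{lemma}\label{Glue} There is $c_0=c_0(n,A)>0$ with the following property. Let $M\ge10$, $R\ge M^2$ and $s=R/M$. Let $g_0,g_1\in\M_A$ and $g_1-g_0=\ddb u$, where $|u|\le c_0s^2$ on $B_{2R}$. If $\eta$ is real, vanishes off $B_R$, and has Lipschitz constant at most $1/R$, then
\begin{equation*} \Big|\int\eta\,(Q[g_1]-Q[g_0])\Big|\lesssim\frac1M\int_{B_{3R}}(f^*)^2,\qquad f=|\nabla g_0|+|\nabla g_1|+s^{-3}|u|1_{B_{2R}}. \end{equation*} \end{lemma}

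\begin{proof} Treating positive and negative parts separately, we may assume that $0\le\eta\le1$. For $0<t<1$ let
\begin{equation*} E_t=\{\eta>t\},\qquad\chi_t=\sigma_s*1_{E_t},\qquad\tilde g_t=g_0+\ddb(\chi_tu). \end{equation*}
Formula \eqref{Green} with $r=\sqrt{c_0}\,s$ gives $|\nabla u|\lesssim\sqrt{c_0}\,s$ on $B_{R+s}$. Thus $\tilde g_t=(1-\chi_t)g_0+\chi_tg_1+O(\sqrt{c_0})$, and $\tilde g_t\in\M_{2A}$ if $c_0$ is small.

Formula \eqref{Green} with $r=s$ gives, for $j=1,2$,
\begin{equation*} |\nabla^ju|\le|\nabla^j\sigma_s|*|u|+|\nabla^{j-1}\Gamma_s|*|\nabla\Delta u|. \end{equation*}
Since $|\nabla\Delta u|\lesssim|\nabla g_0|+|\nabla g_1|$, we get $s^{j-3}|\nabla^ju|\lesssim\kappa*f$ on $B_{R+s}$ for some probability density $\kappa$ supported in $B_s$. The product rule now yields $|\nabla\tilde g_t|\lesssim f+\kappa*f$. Hence
\begin{equation*} |\nabla\tilde g_t|^*\lesssim W:=f^*+\kappa*f^*. \end{equation*}

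Consider the error
\begin{equation*} Z_t=(Q[\tilde g_t]-Q[g_0])-1_{E_t}(Q[g_1]-Q[g_0]). \end{equation*}
By Lemma \ref{QLem} a), $|Z_t|\lesssim W^2$ everywhere. If $\eta(z)>t+2/M$, then $\tilde g_t=g_1$ on $B(z,s)$, and if $\eta(z)<t-2/M$, then $\tilde g_t=g_0$ on $B(z,s)$. In both cases Lemma \ref{QLem} b) gives $|Z_t(z)|\lesssim s^{-1}W(z)^2$. If $|z|\ge2R$, then $\tilde g_t=g_0$ on $B(z,|z|/4)$, while $W(z)\lesssim|z|^{N+1}\inf_{B_R}W$ by \eqref{MaxProp}. Lemma \ref{QLem} b) with large $m$ then gives $\int_{|z|\ge2R}|Z_t|\lesssim R^{-1}\int_{B_R}W^2$.

By Lemma \ref{QLem} c), and since $s\ge M$, we conclude that
\begin{equation*} \Big|\int_{E_t}(Q[g_1]-Q[g_0])\Big|=\Big|\int Z_t\Big|\lesssim\int_{B_{2R}\cap\{|\eta-t|\le2/M\}}W^2+\frac1M\int_{B_{2R}}W^2. \end{equation*}
Now integrate in $t$, using $\eta=\int_0^11_{E_t}\,dt$. Each point satisfies $|\eta-t|\le2/M$ for a set of $t$ of measure at most $4/M$. Since $\int_{B_{2R}}W^2\lesssim\int_{B_{3R}}(f^*)^2$, the lemma follows. \end{proof}

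We draw two consequences. The first compares $F$ with its linearization.

\begin{proposition}\label{Linear} For every $\tau>0$ there are $R_\tau$ and $C_\tau$ such that
\begin{equation*} \Big|\int\eta\,(F[g]-F'[\gamma]g)\Big|\le\tau\int_{B_{4R}}G^2+\frac{C_\tau}{R^2}\int_{B_{4R}}|g-\gamma|^2 \end{equation*}
whenever $g,\gamma\in\M_A$, $R\ge R_\tau$, and $\eta$ is as in Lemma \ref{Glue}. \end{proposition}

\begin{proof} The integral on the left equals
\begin{equation*} \int\eta\,Q[g]-\int\nabla\eta\cdot(V[g]-\bb_\gamma*\nabla g). \end{equation*}
Since $|V[g]-\bb_\gamma*\nabla g|\lesssim|g-\gamma|G$, Young's inequality handles the second term.

For the first term, let $s=R/M$ and $r=cs$. Apply Lemma \ref{Glue} with
\begin{equation*} g_1=g,\qquad g_0=\sigma_r*g,\qquad u=-4\,\Gamma_r*\tr(g-\gamma). \end{equation*}
By \eqref{Green} we have $\ddb u=g_1-g_0$, and $|u|\le c_0s^2$ if $c$ is small. By \eqref{MaxProp},
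\begin{equation*} f^*\lesssim G+\sigma_r*G+s^{-3}|\Gamma_r|*(|g-\gamma|+G),\qquad|\nabla g_0|^*\le|\nabla\sigma_r|*(|g-\gamma|+G). \end{equation*}
Using Lemma \ref{QLem} a) for $Q[g_0]$, we get
\begin{equation*} \Big|\int\eta\,Q[g]\Big|\lesssim\Big(\frac1M+\frac{M^2}{R^2}\Big)\int_{B_{4R}}G^2+\frac{M^2}{R^2}\int_{B_{4R}}|g-\gamma|^2. \end{equation*}
It remains to choose first $M$ and then $R_\tau$ large. \end{proof}

The second consequence identifies the large scale limit of $\E$. For a uniformly positive and bounded $g\in W^{1,2}$ near $\supp\eta$, put
\begin{equation*} J(g,\eta)=\int\det g\;\mathsf A_g\nabla\log\det g\cdot\nabla\eta. \end{equation*}
If $g$ is a smooth K\"ahler metric, then $J(g,\eta)=\int\eta\,\mathrm{Scal}_g\det g$, where $\mathrm{Scal}_g=-\Delta_g\log\det g$ is its scalar curvature. (Weak formulations of this type are studied in \cite{HZ}.) We will use the Tian--Yau--Zelditch expansion under bounded geometry, proved in \cite{MM2}, whose second coefficient is computed in \cite{Lu,MM1}. In our notation it says that if $g\in\M_A$ has bounded derivatives of all orders, then
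\begin{equation}\label{TYZ} \varepsilon_{g(\cdot/\sqrt k)}(\sqrt k\,x)=1+\frac{\mathrm{Scal}_g(x)}{2k}+O(k^{-2}) \end{equation}
uniformly in $x$ as the integer $k$ tends to infinity.

\begin{proposition}\label{Limit} Let $g_j\in\M_A$ and let $R_j\to\infty$ be integers. Suppose that $R_j^{2-2n}\int_{B_{4R_j}}G_j^2$ is bounded and that $g_j(R_j\,\cdot)\to g_\infty$ weak$^*$ in $L^\infty(\C)$. Then $g_\infty\in W^{1,2}(B_4)$, and for real $\eta\in C_c^\infty(B_1)$,
\begin{equation*} R_j^{2-2n}\int\eta(\cdot/R_j)\,\E[g_j]\longrightarrow\tfrac12J(g_\infty,\eta). \end{equation*} \end{proposition}

\begin{proof} Take $F=\E$, and write $\tilde g_j=g_j(R_j\,\cdot)$ and $\eta_j=\eta(\cdot/R_j)$. The $\tilde g_j$ are bounded in $W^{1,2}(B_4)$, so they converge to $g_\infty$ weakly in this space and strongly in $L^2(B_4)$. We have
\begin{equation*} R_j^{2-2n}\int\eta_j\dive V[g_j]=-\iint\nabla\eta(x)\cdot\bb_{\tilde g_j(x)}(y)\,\nabla\tilde g_j(x-y/R_j)\,dv(x)\,dv(y). \end{equation*}
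For fixed $y\ne0$, the $x$-integral pairs a strongly convergent sequence in $L^2$ with a weakly convergent one. Also $|\nabla\tilde g_j(x-y/R_j)|\le(1+|y|)^NR_jG_j(R_jx)$, so dominated convergence applies in $y$. Since $\int\mu_\gamma=\frac12$, we obtain
\begin{equation}\label{Flux} R_j^{2-2n}\int\eta_j\dive V[g_j]\longrightarrow\tfrac12J(g_\infty,\eta). \end{equation}
It remains to show that $R_j^{2-2n}\int\eta_jQ[g_j]\to0$, and for this we may pass to subsequences.

By Lemma \ref{Potential}, the $\tilde g_j$ have locally uniformly bounded potentials $\Phi_j$. Their Laplacians are uniformly bounded, so we may assume that $\Phi_j\to\Phi$ locally uniformly, with $\ddb\Phi=g_\infty$. Fix a large $M$, and put $\delta=M^{-2}$, $g^\delta=\sigma_\delta*g_\infty$ and $g_j^\delta=g^\delta(\cdot/R_j)$. Formula \eqref{Flux} applies to the sequence $g_j^\delta$, with limit $\frac12J(g^\delta,\eta)$. By \eqref{TYZ}, $R_j^{2-2n}\int\eta_j\E[g_j^\delta]$ has the same limit. Therefore
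\begin{equation*} R_j^{2-2n}\int\eta_j\,Q[g_j^\delta]\longrightarrow0. \end{equation*}

Now apply Lemma \ref{Glue} to $g_j$ and $g_j^\delta$, with $R=R_j$ and $u=R_j^2(\Phi_j-\sigma_\delta*\Phi)(\cdot/R_j)$. By \eqref{Green}, $|\Phi-\sigma_\delta*\Phi|\lesssim\delta^2$. So for large $j$ we have $|u|\lesssim M^{-2}s^2$ and $s^{-3}|u|\lesssim R_j^{-1}$ on $B_{2R_j}$. Moreover, $R_j|\nabla g_j^\delta|^*(R_j\,\cdot)\to|\nabla g^\delta|$ uniformly, and $\|\nabla g^\delta\|_{L^2(B_3)}\le\|\nabla g_\infty\|_{L^2(B_4)}$. It follows that
\begin{equation*} \limsup_{j\to\infty}R_j^{2-2n}\Big|\int\eta_j\,Q[g_j]\Big|\le\frac{C'}M, \end{equation*}
where $C'$ does not depend on $M$. Let $M\to\infty$. \end{proof}

\section{Proof of Theorems \ref{Rigid} and \ref{Interior}}\label{MainSec}

Let $g$ satisfy the hypotheses of Theorem \ref{Interior}, and put $d(z)=T-|z|$. If $d(z)\ge1$, then $g(z+\cdot)$ satisfies the same hypotheses with $d(z)$ in place of $T$. Every estimate below may therefore be recentered.

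The Bergman metric of $\psi_g$ is $\hat g=g+\ddb\log\varepsilon_g$, and $\rho=\varepsilon_g\det g$. Thus \eqref{Almost} and Proposition \ref{CR} give, on $B_T$,
\begin{equation}\label{Three} |\E[g]|\lesssim T^{-2},\qquad\D[g]\ge c|\nabla g|^2-CT^{-2},\qquad|\nabla^2g|\lesssim G+T^{-2}. \end{equation}
We measure the oscillation of $g$, and the errors, by
\begin{equation*} e(z,R)=R^{2-2n}\int_{B(z,R)}|\nabla g|^2,\qquad\vartheta(R)=R^2\int\frac{|\nabla g(w)|^2}{(R+|w|)^{2N}}\,dv(w)+\frac{R^2}{T^2}, \end{equation*}
and we write $e(R)=e(0,R)$.

\begin{lemma}\label{GLem} If $T\ge4$ and $z\in B_{T/2}$, then
\begin{equation}\label{GPoint} G(z)^2\lesssim\int\frac{|\nabla g(w)|^2}{(1+|w-z|)^{2N}}\,dv(w)+T^{-4}. \end{equation}
Consequently, for $1\le R\le T/16$,
\begin{equation}\label{GInt} R^{2-2n}\int_{B_{8R}}G^2\lesssim e(16R)+\vartheta(R). \end{equation} \end{lemma}

\begin{proof} Let $0<\theta<1$. For $|w|\le T-1$, averaging over $B(w,\theta)$ and using \eqref{Three} and \eqref{MaxProp} gives
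\begin{equation*} |\nabla g(w)|\le C\theta\,(G(w)+T^{-2})+C_\theta\|\nabla g\|_{L^2(B(w,1))}. \end{equation*}
For $|w|>T-1$ we have $|\nabla g(w)|\le A$ and $|w-z|\ge T/4$. Multiply by $(1+|w-z|)^{-N}$ and take the supremum over $w$. By \eqref{MaxProp}, the term containing $G$ contributes at most $C\theta G(z)$, which can be absorbed when $\theta$ is small. This proves \eqref{GPoint}. To get \eqref{GInt}, integrate in $z$ and split the $w$-integral at $|w|=16R$. \end{proof}

We can now prove the Caccioppoli inequality.

\begin{lemma}\label{Cacc} For every $\tau\in(0,1)$ there are $R_\tau$ and $C_\tau$ such that
\begin{equation}\label{CaccEq} e(R)\le\tau\,e(16R)+\frac{C_\tau}{R^{2n}}\int_{B_{8R}}|g-\gamma|^2+C\vartheta(R) \end{equation}
for all $\gamma\in\M_A$ and $R_\tau\le R\le T/16$. Moreover,
\begin{equation}\label{Morrey} e(z,R)\lesssim1\qquad\text{whenever }R\le d(z)/2. \end{equation} \end{lemma}

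\begin{proof} Choose $\eta\in C_c^\infty(B_{2R})$ with $\eta\ge0$, $\eta=1$ on $B_R$, and $|\nabla^j\eta|\lesssim R^{-j}$ for $j\le3$. Let $\tilde\eta=(\tr\gamma^{-1}-\Delta_{\gamma^2})\eta$. By Proposition \ref{Functionals} c), $\int\eta\,\D'[\gamma]g=\int\tilde\eta\,\E'[\gamma]g$. Hence
\begin{equation*} \int\eta\,\D[g]=\int\eta\,(\D[g]-\D'[\gamma]g)-\int\tilde\eta\,(\E[g]-\E'[\gamma]g)+\int\tilde\eta\,\E[g]. \end{equation*}
By \eqref{Three}, the left side is at least $c\int_{B_R}|\nabla g|^2-CR^{2n}T^{-2}$, and the last term is $O(R^{2n}T^{-2})$. Estimate the other two terms by Proposition \ref{Linear} at radius $2R$, and then use \eqref{GInt}. After renaming $\tau$, this is \eqref{CaccEq}.

Let $\Sigma$ be the supremum of $e(z,R)$ over $R\le d(z)/2$. It is finite because $e(z,R)\lesssim R^2$, and this bound also handles $R\le32R_\tau$. For larger $R$, cover $B(z,R)$ by a bounded number of balls $B(z_i,R/32)$ with $z_i\in B(z,R)$. Then $d(z_i)\ge R$, so \eqref{CaccEq} applies to each of these balls, and $e(z_i,R/2)\le\Sigma$. The last two terms of \eqref{CaccEq} are bounded. Thus $\Sigma\le C\tau\Sigma+C_\tau$, and \eqref{Morrey} follows by taking $\tau$ small. \end{proof}

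\noindent\textit{Proof of Theorem \ref{Interior}.} Fix $\alpha<\beta<1$, and call the numbers $1,2,4,\dots$ dyadic. We claim that
\begin{equation}\label{Decay} \Sigma:=\sup\Big\{e(z,R)\Big(\frac{d(z)}R\Big)^{2\alpha}:R\text{ dyadic},\ R\le d(z)/2\Big\}\le C(n,A,\alpha). \end{equation}
If not, there are metrics $g_j$ whose suprema $\Sigma_j$ are finite and tend to infinity. Choose a pair $(z_j,r_j)$ at which the expression is at least $\Sigma_j/2$. Translate $z_j$ to the origin, and put $T_j=d(z_j)$ and $\lambda_j=\Sigma_jT_j^{-2\alpha}$. We compute $\vartheta_j$ with $T=T_j$. Then
\begin{equation}\label{Pick} e_j(r_j)\ge\tfrac12\lambda_jr_j^{2\alpha},\qquad e_j(R)\le\lambda_jR^{2\alpha}\quad\text{for dyadic }R\le T_j/2. \end{equation}
By \eqref{Morrey}, $T_j/r_j\to\infty$. We have $e_j(w,1)\le4\lambda_j$ for $|w|\le T_j/2$, and $e_j(w,1)\lesssim1\lesssim\lambda_j|w|^2$ for all other $w$. Since $N=2n+2$, it follows that
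\begin{equation}\label{Tail} \vartheta_j(R)\lesssim\lambda_jR^{-2n}+R^2T_j^{-2}\qquad\text{for }R\ge1. \end{equation}

\smallskip
\noindent\emph{Step 1: choice of a large scale.} We find, along a subsequence, dyadic $R_j\to\infty$ with $T_j/R_j\to\infty$ such that $\nu_j^2:=e_j(R_j)$ is positive and
\begin{equation}\label{Scale} \vartheta_j(R_j)=o(\nu_j^2),\qquad e_j(LR_j)\le2L^{2\beta}\nu_j^2\quad\text{for each dyadic }L\text{ and large }j. \end{equation}
If $r_j\to\infty$, then $R_j=r_j$ works, by \eqref{Pick} and \eqref{Tail}.

Otherwise we may assume that $r_j$ is bounded. Choose a dyadic $L_j\approx\log T_j$, and let $R_j$ maximize $e_j(R)R^{-2\beta}$ over dyadic $R\in[L_j,T_j/2]$. By \eqref{Pick}, $e_j(R)\ge\frac12\lambda_jR^{2-2n}$ for $R\ge r_j$. Hence
\begin{equation*} \lambda_jR_j^{2\alpha-2\beta}\ge e_j(R_j)R_j^{-2\beta}\ge e_j(L_j)L_j^{-2\beta}\ge\tfrac12\lambda_jL_j^{-2n}, \end{equation*}
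so $R_j$ is at most a fixed power of $\log T_j$. The second part of \eqref{Scale} now holds by maximality. The first part holds because \eqref{Tail} gives $\vartheta_j(R_j)/\nu_j^2\lesssim R_j^{-2}+R_j^{2n}T_j^{2\alpha-2}$.

\smallskip
\noindent\emph{Step 2: rescaling.} Since $\vartheta_j(LR_j)\le L^2\vartheta_j(R_j)$, estimates \eqref{GInt} and \eqref{Scale} give
\begin{equation}\label{GScale} R_j^{2-2n}\int_{B_{LR_j}}G_j^2\le C_L\nu_j^2 \end{equation}
for each $L$ and large $j$. Let $\gamma_j$ be the mean of $g_j$ over $B_{R_j}$, and set
\begin{equation*} h_j=\nu_j^{-1}\big(g_j(R_j\,\cdot)-\gamma_j\big). \end{equation*}
Then $h_j$ has mean zero on $B_1$, and $\int_{B_L}|\nabla h_j|^2\le2L^{2n-2+2\beta}$ for dyadic $L$ and large $j$. The $\nu_j$ are bounded by \eqref{Morrey}. Using the Poincar\'e inequality and Rellich's theorem, we pass to a subsequence with $\nu_j\to\nu$, $\gamma_j\to\gamma$ and $h_j\to h$ in $L^2_{\mathrm{loc}}$. The limit $h$ has mean zero on $B_1$, and
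\begin{equation}\label{Growth} L^{-2n}\int_{B_L}|\nabla h|^2\longrightarrow0\qquad\text{as }L\to\infty. \end{equation}

\smallskip
\noindent\emph{Step 3: the limit vanishes.} Suppose first that $\nu>0$, and let $g_\infty=\gamma+\nu h$. By \eqref{Three}, $R_j^2\E[g_j]\to0$ uniformly on $B_{T_j}$. Proposition \ref{Limit}, applied at the radii $LR_j$, shows that $J(g_\infty,\eta)=0$ for all $\eta\in C_c^\infty(\C)$. So $\log\det g_\infty$ is a bounded $W^{1,2}_{\mathrm{loc}}$ solution of a uniformly elliptic equation in divergence form on $\C$. By the De Giorgi--Moser Liouville theorem (see \cite[Chapter 8]{GT}), it is constant.

A potential of $g_\infty$ is plurisubharmonic and has bounded Laplacian, so it lies in $W^{2,p}_{\mathrm{loc}}$ for every $p<\infty$. Z. B{\l}ocki and S. Dinew \cite{BDi} proved that a plurisubharmonic $W^{2,p}$ function with $p>n(n-1)$ and smooth positive Monge--Amp\`ere density is smooth. By \cite{RS}, a smooth K\"ahler metric on $\C$ that has constant determinant and is uniformly equivalent to the Euclidean metric is constant. (For $n=1$ neither result is needed.) Hence $h=0$.

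Now suppose that $\nu=0$. Let $\eta\in C_c^\infty(\C)$ and $\eta_j=\eta(\cdot/R_j)$. Proposition \ref{Linear} with $\tau=1$, together with \eqref{Three}, \eqref{Scale} and \eqref{GScale}, gives
\begin{equation*} R_j^{2-2n}\int\eta_j\,\E'[\gamma_j]g_j=O(\nu_j^2). \end{equation*}
Note that $|\mu_{\gamma_j}*(g_j-\gamma_j)-\frac12(g_j-\gamma_j)|\lesssim G_j$. By Proposition \ref{Functionals} c) and \eqref{GScale}, the left side therefore equals
\begin{equation*} -\tfrac12\nu_j\det\gamma_j\int\Delta_{\gamma_j}\eta\;\tr(\gamma_j^{-1}h_j)+O(\nu_j/R_j). \end{equation*}
Dividing by $\nu_j$ and letting $j\to\infty$, we find that $\Delta_\gamma\tr(\gamma^{-1}h)=0$. By \eqref{Growth} and the mean value property, $\tr(\gamma^{-1}h)$ is constant. Since $h$ is a limit of Levi forms, $\Delta_\gamma h=\ddb\tr(\gamma^{-1}h)=0$. Using \eqref{Growth} once more, we again get $h=0$.

\smallskip
\noindent\emph{Step 4: conclusion.} Apply \eqref{CaccEq} to $g_j$ with $R=R_j$ and $\gamma=\gamma_j$, and divide by $\nu_j^2$. We obtain
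\begin{equation*} 1\le512\,\tau+C_\tau\int_{B_8}|h_j|^2+o(1). \end{equation*}
For $\tau=10^{-3}$ this contradicts Step 3, so \eqref{Decay} holds.

To finish the proof we may assume that $T\ge64$. By \eqref{Decay}, $e(z,R)\le C_\alpha(R/T)^{2\alpha}$ for $z\in B_{3T/4}$ and $1\le R\le T/16$. Inserting this in \eqref{GPoint}, recentered at $z$, gives $|\nabla g|\le G\le C_\alpha T^{-\alpha}$ on $B_{3T/4}$. For $z\in B_{5T/8}$, the bound on $e(z,R)$ therefore also holds when $0<R<1$. Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} now gives the H\"older estimate. \hfill$\square$

\medskip
\noindent\textit{Proof of Theorem \ref{Rigid}.} Suppose that $\varepsilon_g$ is constant. Then $g$ is the Bergman metric of the weight $\psi_g$, so it is smooth with bounded gradient by Proposition \ref{CR} a). Apply Proposition \ref{Linear} to $\E[g]=(\varepsilon_g-1)\det g$ with $\eta=\max(0,1-|\cdot|/R)$. Since $\E'[\gamma]g$ is the divergence of a bounded field, we get
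\begin{equation*} |\varepsilon_g-1|\lesssim\tau+C_\tau R^{-2}+R^{-1}. \end{equation*}
Hence $\varepsilon_g=1$. After enlarging $A$, Theorem \ref{Interior} applies for every $T$, and so $\nabla g=0$.

If $S$ is scalar, then by \eqref{EpsBer} and Proposition \ref{CR} a) this applies to $\phi=\log K(z,z)$. Thus $\log K(z,z)=\gamma(z)+2\operatorname{Re}q(z)$ with $q$ entire, and polarization gives the formula for $K$. Conversely, a space with such a kernel is carried onto the classical Fock space by multiplication by $e^{-q}$ and a linear change of variables, so $S=\Id$. \hfill$\square$

\section{Essential norm estimates}\label{EssSec}

\noindent\textit{Proof of Theorem \ref{EssThm}.} By Proposition \ref{CR} a), the Bergman metric $g$ is uniformly equivalent to the Euclidean metric and has bounded gradient. By \eqref{SDef}, $S$ is the Toeplitz operator on $F^2_\psi$ with symbol $\det g/\rho_\psi\approx1$. So $S$ is invertible, and $Y=S^{-1}-\Id$ satisfies $\|Y\|\lesssim1$ and $\|Y\|_e\approx\|S-\Id\|_e$.

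For $w,w'\in B(z,r_0)$, the function
\begin{equation*} \frac{\langle YK(\cdot,w'),K(\cdot,w)\rangle}{K(w,w')} \end{equation*}
is holomorphic in $(w,\overline{w'})$. By \eqref{Near} its modulus is at most $C|\langle Yk_{w'},k_w\rangle|$, and by \eqref{EpsBer} it equals $\varepsilon_g-1$ on the diagonal. Recall that $k_w\to0$ weakly as $|w|\to\infty$, and note that $\varepsilon_g\approx1$. Cauchy's estimates therefore give
\begin{equation*} \limsup_{|z|\to\infty}\|\log\varepsilon_g\|_{C^4(B(z,1))}\lesssim\|S-\Id\|_e. \end{equation*}
We may assume that $\|S-\Id\|_e\le1$. If $T\ge1$ and $\|S-\Id\|_e\le T^{-2}$, then Theorem \ref{Interior} applies to $g(z+\cdot)$ for all large $|z|$, with a constant that does not depend on $T$. Taking $\alpha=2\delta$ gives $\limsup|\nabla g|\le C_\delta T^{-2\delta}$, and the estimate follows. In particular, $\nabla g$ vanishes at infinity if $S-\Id$ is compact.

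Conversely, suppose that $\nabla g$ vanishes at infinity. Then so does $G$. By Proposition \ref{Functionals} a) and c), $|\E[g]|\lesssim G$. Hence the Berezin transform $\varepsilon_g-1$ of $Y$ vanishes at infinity. By \eqref{Green} and Lemma \ref{Potential}, there are entire functions $q_z$ such that $\psi(z+\cdot)-2\operatorname{Re}q_z$ is locally bounded, uniformly in $z$. The functions
\begin{equation*} e^{-q_z(w)-\overline{q_z(w')}}\langle YK(\cdot,z+w'),K(\cdot,z+w)\rangle \end{equation*}
then form a normal family in $(w,\overline{w'})$. Each limit as $|z|\to\infty$ vanishes on the diagonal, and therefore vanishes identically. Thus
\begin{equation*} \lim_{|z|\to\infty}\sup_{w\in B(z,R)}|\langle Yk_z,k_w\rangle|=0\qquad\text{for every }R>0. \end{equation*}
By \cite[Theorem 1.3]{I}, an operator with this property is compact if it lies in the norm closure of the sufficiently localized operators. That closure is a $C^*$-algebra containing all Toeplitz operators with bounded symbols \cite[Section 2]{I}, so it contains $Y$. Hence $Y$ and $S-\Id$ are compact. \hfill$\square$

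\section{Proof of Theorem \ref{CompactThm}}\label{CompactSec}

We transplant the metrics to $\C$. The potentials of $\omega_k$ relative to a fixed form in $c_1(\mathcal L)$ have uniformly bounded Laplacians, so after normalization they are bounded in $C^1(X)$. In a coordinate ball $B_4$ around a given point we can thus write the metric on $\mathcal L$ as $e^{-\Phi_k}$, where $\Phi_k$ is bounded in $C^1$ and $\ddb\Phi_k\approx1$.

Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$. Let $\Theta$ be a smooth, convex, nondecreasing function of $|z|^2$ that vanishes on $B_1$ and differs from $|z|^2$ by a constant off $B_2$. For a large fixed $C_1$, the functions $\tilde\Phi_k=\chi\Phi_k+C_1\Theta$ satisfy \eqref{Cond} uniformly, and they agree with $\Phi_k$ on $B_1$. Put
\begin{equation*} \phi_k=k\tilde\Phi_k(\cdot/\sqrt k),\qquad g_k=\ddb\phi_k. \end{equation*}

Give $H^0(X,\mathcal L^k)$ the inner product defined by $(k\omega_k)^n/n!$. In the dilated coordinates, its elements are holomorphic functions on $B_{\sqrt k}$, and the weight there is $\psi_{g_k}$. Since $\omega_k$ is balanced, the reproducing kernel $K^X$ satisfies $K^X(z,z)=c_ke^{\phi_k(z)}$ on this ball. Integrating over $X$ and using the Riemann--Roch theorem gives
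\begin{equation*} c_k=1+\frac{\bar s}{2k}+O(k^{-2}) \end{equation*}
for a topological constant $\bar s$.

The proofs of \eqref{Near} and of the upper bounds in Proposition \ref{CR} a) use only \eqref{Submean} and $\rho\approx1$, so they apply to $K^X$. Covering $X$ by finitely many charts, we get $|\nabla\omega_k|\lesssim\sqrt k$. Interior estimates for the Laplacian then give $|\nabla^2\Phi_k|\lesssim\sqrt k$ on $B_3$. Hence $|\nabla g_k|\lesssim1$ on all of $\C$.

Next, \eqref{Reproduce} holds for $K^X$ when the cutoff is supported in $B_{\sqrt k}$ and $k$ is large. Indeed, the function $\ell$ in its proof is constant off a ball and so extends to $X$. H\"ormander's estimate holds on $(X,k\omega)$ with a uniform constant, because $k\omega_k\ge A^{-1}k\omega$ dominates both the Ricci form of $\omega$ and the Levi form of $2\ell$. Changing the volume form from $\omega^n$ to $\omega_k^n$ only affects that constant.

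The proof of Lemma \ref{Local} b) now shows that the weighted kernels $P$ of $X$ and of $\psi_{g_k}$ differ by $O(e^{-c\sqrt k})$ on $B_{2\sqrt k/3}\times B_{2\sqrt k/3}$. Applying Cauchy's estimates to $K_{\psi_{g_k}}/K^X-1$ near the diagonal, we obtain
\begin{equation}\label{Transplant} \|\log\varepsilon_{g_k}-\log c_k\|_{C^4(B_{\sqrt k/2})}\lesssim e^{-c\sqrt k}. \end{equation}
So Theorem \ref{Interior} applies to $g_k$ with $T=\sqrt k/2$. Undoing the dilation, $\ddb\Phi_k$ is bounded in $C^\alpha(B_{1/2})$. This proves the first assertion.

Let $g_\infty$ be the matrix of a limit point in our chart. By \eqref{GInt} and \eqref{Morrey}, Proposition \ref{Limit} applies along a subsequence with the radii $\lfloor\sqrt k/64\rfloor$. By \eqref{Transplant}, $k\,\E[g_k](\sqrt k\,\cdot)\to\frac12\bar s\det g_\infty$ uniformly on $B_{1/2}$. After rescaling, we find that $g_\infty\in W^{1,2}(B_{1/64})$ and
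\begin{equation*} J(g_\infty,\eta)=\bar s\int\eta\det g_\infty\qquad\text{for }\eta\in C_c^\infty(B_{1/64}). \end{equation*}
This is a linear equation in divergence form for $\log\det g_\infty$. If $g_\infty\in C^{m,\alpha}$, then Schauder theory gives $\log\det g_\infty\in C^{m+1,\alpha}$. Schauder estimates for difference quotients of the Monge--Amp\`ere equation then give $g_\infty\in C^{m+1,\alpha}$. Starting from $m=0$, we conclude that $g_\infty$ is smooth and that $\mathrm{Scal}_{g_\infty}=\bar s$. \hfill$\square$

\section{Open problems}\label{Open}

Our argument does not reach $\alpha=1$ in Theorem \ref{Interior} or $\delta=\frac12$ in Theorem \ref{EssThm}. We expect both endpoints to hold. We also expect estimates for all derivatives of $g$ at scale $T$ when $T^2\log\varepsilon_g$ is smooth at that scale.

X. Chen and J. Cheng \cite{CC} showed that an entropy bound controls all derivatives of a constant scalar curvature K\"ahler metric. It would be very interesting to know whether the pointwise bounds in Theorem \ref{CompactThm} can likewise be derived from an integral bound on $\omega_k^n/\omega^n$.

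Finally, J. Klemmensen \cite{Kl} proved a Liouville theorem for constant scalar curvature metrics on Calabi--Yau cones, and one can ask for a corresponding uniqueness theorem for balanced metrics. Proposition \ref{CR} uses the linear functions on $\C$, and the functional $\D$ vanishes because the model metric is flat. A different inequality would be needed on a curved cone.

\end{document}
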